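\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\sP}{\mathcal P}
\newcommand{\Prank}{\mathsf P_n^{\rm rank}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\Bin}{\operatorname{Bin}}
\allowdisplaybreaks

\title{Optimal Sampling in the Quick Search for Rare Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ data sequences is rare with a small probability, and $T$ rare sequences must be found under a hard limit on the total number of samples. Tajer and Poor analyzed a class of elimination procedures for this problem and left the optimal procedure open. We study the rule that always samples the sequence with the $T$-th largest likelihood ratio. For Gaussian sequences with two different means, and for every symmetric pair of distributions, this rule is exactly optimal for all $n$, all $T$ and all budgets. In the Gaussian mean model, a companion rule is exactly optimal for identifying all the rare sequences. For general pairs of distributions we find the sharp budget threshold over the whole feasible range of $T$, and show that the same rule attains it. We also find the sharp threshold when only a fixed number of refinements is allowed.
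\end{abstract}

\section{Introduction}

Looking for a free radio channel, a compromised host or an active gene means locating a few unusual data streams among many ordinary ones with a limited number of measurements. Tajer and Poor \cite{TP} model this task with $n$ sequences of i.i.d.\ observations. A \emph{normal} sequence has distribution $F_0$ and a \emph{rare} one has distribution $F_1$. Each sequence is rare with probability $\epsilon=\epsilon_n\to0$, independently of the others. The observer takes at most $B=Sn$ samples in total and then names $T$ sequences. The search fails if any of these is normal.

The procedures of \cite{TP} sample all retained sequences at the same rate. On at most $K$ occasions, called refinements, they discard a fixed proportion of the sequences. Two models are analyzed: the \emph{mean model} $F_j=\mathcal N(\mu_j,1)$ and the \emph{variance model} $F_j=\mathcal N(0,A_j)$. For $\epsilon=n^{\varepsilon-1}$ and $T=o(n\epsilon)$, the main theorems of \cite{TP} give the respective conditions
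\begin{equation}\label{eq:TP}
\frac{(\mu_0-\mu_1)^2}{2\ln n}>\frac{(1-\sqrt\varepsilon)^2}{K+s(K)}
\qquad\text{and}\qquad
\frac{\ln(A_0/A_1)}{\ln n}>\frac{2(1-\varepsilon)}{K+s(K)}
\end{equation}
for a vanishing error probability, where $s(K)$ does not depend on $n$. That paper also poses an open problem: what is the most reliable way to spend a hard budget when the aim is to find one, a fraction, or all of the rare events? We answer this question exactly in the mean model. For general distributions and any prescribed $T$ in the feasible range, we answer it asymptotically.

\subsection{Related Literature}

The closest exact result is due to Casta\~n\'on \cite{Cas}. He considered the choice of a single location after a fixed number of samples, and showed under a symmetry condition that it is optimal to sample either of the two most likely locations. The case $T=1$ of our Theorem~\ref{th:rank} should be credited to him. We know of no exact result for $T\ge2$. Rules based on the ranks of the likelihood ratios also appear in \cite{CZ,TF,XF}. There the number of sequences is fixed and the expected delay is minimized to first order as the error probability tends to zero.

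A second line of work seeks one rare sequence in an infinite supply, with a constraint on the \emph{expected} number of samples. Lai, Poor, Xin and Georgiadis \cite{Lai} proved that the CUSUM test is optimal; see also \cite{CK}. Malloy, Tang and Nowak \cite{MTN} bounded its cost within constant factors, and showed that non-adaptive tests lose a factor $\ln(1/\epsilon)$. Their bounds already imply that \eqref{eq:TP} can be relaxed greatly when $T=1$. Malloy and Nowak \cite{MN} found the first-order expected cost of recovering all rare sequences by coordinate-wise procedures, for fixed $F_0,F_1$. Hard budgets for finding a good arm when the distributions are unknown are studied in \cite{dH,GS}.

With a bounded number of rounds, iterated logarithms are known to govern related selection problems up to constant factors \cite{AAAK,CMM}. Our procedure with $K$ refinements is an elimination scheme of the kind used there.

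\subsection{Contributions}

We optimize over all adaptive procedures and keep the budget hard. The exact results hold at every finite size. The asymptotic results have matching constants, and below the threshold the error probability tends to one. Theorems~\ref{th:main} and \ref{th:few} need no moment or overshoot condition, and the two distributions may vary arbitrarily with $n$.

The exact results are proved by exchanging the order of two samples, in the tradition of \cite{Fel62,Rod,Cas}. The asymptotic results rest on the classical one-sided stopping problem for a single sequence. Its constant, $\theta$ below, is Lorden's $\mathcal L$-number \cite{Lor}.

\subsection{Summary of Results}

The \emph{rank rule} always samples the sequence with the $T$-th largest likelihood ratio.
\begin{enumerate}
\item For symmetric pairs, the rank rule makes the number of rare sequences among the $T$ selected stochastically as large as possible (Theorem~\ref{th:rank}). In the mean model, sampling the most ambiguous sequence maximizes the probability of identifying all rare sequences (Theorem~\ref{th:all}).
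\item For general pairs, exact optimality can fail, but the rank rule attains the sharp budget threshold (Theorem~\ref{th:main}). For fixed $T$ the optimal error probability is asymptotically a Poisson probability (Theorem~\ref{th:few}).
\item In the regime of \eqref{eq:TP}, with $\varepsilon\in(0,1)$ fixed and $T\to\infty$, the sharp thresholds over all procedures are
\begin{equation}\label{eq:new}
|\mu_0-\mu_1|\sim\sqrt{\frac{2T}{Sn^{\varepsilon}}}
\qquad\text{and}\qquad
\Big|\ln\frac{A_0}{A_1}\Big|\sim2\sqrt{\frac{T}{Sn^{\varepsilon}}}
\end{equation}
(Corollary~\ref{cor:scaling}). Both tend to zero, whereas \eqref{eq:TP} requires both to diverge.
\item For weak Gaussian signals in this regime, allowing only $K$ refinements multiplies the required budget by the $(K+1)$-fold iterated logarithm of $T/\epsilon$ (Theorem~\ref{th:K}).
\end{enumerate}

\section{Problem Statement}

\subsection{Sampling Model}

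Throughout, $F_0$ and $F_1$ are distinct and mutually absolutely continuous, with densities $f_0,f_1$. The set of rare sequences is $\R$, and $1\le T<n$. A \emph{procedure} chooses one sequence at each of $B$ steps and draws a fresh sample from it. The choice may depend on all earlier data and on independent randomization. At the end, the procedure returns a set $\U$ of size $T$. Early stopping is covered, since samples can be ignored.

Let $x_i(t)$ be the sum of $\ln(f_1/f_0)$ over the samples taken from sequence $i$ in the first $t$ steps. Given the data, the types of the sequences are independent, and sequence $i$ is rare with probability
\[
\pi_i(t)=\frac{o_0e^{x_i(t)}}{1+o_0e^{x_i(t)}},\qquad o_0=\frac{\epsilon}{1-\epsilon}.
\]

\begin{definition}[Rank Rule]
Order the sequences by decreasing $x_i(t)$, putting the smaller index first in a tie. Sample the sequence in position $T$. After $B$ steps, return the first $T$ sequences.
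\end{definition}

The rule does not use $\epsilon$ or $B$. In the mean model it uses only the midpoint $(\mu_0+\mu_1)/2$ and the sign of $\mu_1-\mu_0$.

\subsection{Performance Measure}

The error probability of a procedure is
\[
\P(\U\not\subseteq\R)=1-\E\prod_{i\in\U}\pi_i(B).
\]
We write $\sP_n$ for its infimum over all procedures and $\Prank$ for its value under the rank rule.

A procedure \emph{has $K$ refinements} if it runs in $K+1$ rounds and fixes, at the start of each round, how many samples each sequence receives in that round. Let $\sP_n(K)$ be the infimum over such procedures. This class contains the procedures of \cite{TP}. It also allows some sequences to be ignored from the start, and any proportion to be discarded later.

In asymptotic statements, $\epsilon,T,B,F_0$ and $F_1$ may all depend on $n$.

\section{Preliminaries}

Consider a single sequence, with law $\P_j$ when its distribution is $F_j$. Let $\xi=\ln(f_1/f_0)(X)$, and let $Z_t$ be the sum of $t$ independent copies of $\xi$, with $Z_0=0$. Put $D_0=-\E_0\xi$, $D_1=\E_1\xi$, and
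\[
H=1-\int\sqrt{f_0f_1},\qquad
\theta=\exp\Big(-\sum_{k\ge1}\frac{\P_0(Z_k\ge0)+\P_1(Z_k<0)}{k}\Big).
\]
Stopping times may be randomized and may equal $0$. We think of stopping as abandoning the sequence.

\begin{definition}[Screening and Confirmation Costs]
For $0\le p<1$ and $h\in\mathbb R$, let
\[
J(p)=\inf\{\E_0\tau:\ \P_1(\tau=\infty)\ge p\},\qquad
C(h)=\E_1\inf\{t\ge0:\ Z_t\ge h\}.
\]
\end{definition}

Thus $J(p)$ is the least average cost of abandoning a normal sequence while keeping a rare one with probability $p$. For $y\ge0$ and $a\le0$, define
\[
g(y)=\sup_{\tau:\ \E_0\tau<\infty}\{y\,\P_1(\tau=\infty)-\E_0\tau\},\qquad
\tau_a^<=\inf\{t\ge0:Z_t<a\},\qquad \tau_a^\le=\inf\{t\ge0:Z_t\le a\}.
\]
The next lemma is essentially classical. We prove it because we need bounds that are uniform in $(F_0,F_1)$.

\begin{lemma}[One Sequence]\label{lem:one}\leavevmode
\begin{enumerate}
\item[(a)] Under $\P_1$, the mean time for $Z$ to exceed $h\ge0$ is at most $(h+2)/(2H)$. The same holds for $-Z$ under $\P_0$. Also $C(h+h')\le C(h)+C(h')$.
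\item[(b)] $H\le\theta\le\min\{1,15H\}$.
\item[(c)] $0\le g(y)\le y$, $\ \E_0g(ye^\xi)\le g(y)+1$, and $g(1/\theta)=0$.
\item[(d)] For each $p\in(0,1)$ there are $a\in[\ln(1-p),0]$ and $\zeta\in[0,1]$ with the following property. The rule $\tau$ that uses $\tau_a^<$ with probability $\zeta$, and $\tau_a^\le$ otherwise, has $\P_1(\tau=\infty)=p$ and $\E_0\tau=J(p)$. Moreover $g(e^{-a}/\theta)=pe^{-a}/\theta-J(p)$.
\item[(e)] For $0\le p\le p'<1$, we have $J(p)\ge p/\theta$ and $0\le J(p')-J(p)\le\theta^{-1}\ln\frac{1-p}{1-p'}$.
\end{enumerate}
\end{lemma}
\begin{proof}See Appendix~\ref{app:one}.\end{proof}

In the two Gaussian models we measure the signal strength by
\[
\Delta=\tfrac12(\mu_0-\mu_1)^2\quad\text{(mean)},\qquad
\Delta=\tfrac14\ln^2(A_0/A_1)\quad\text{(variance)}.
\]

\begin{lemma}[Weak Signals]\label{lem:weak}
In either Gaussian model, let $\Delta\to0$. Then $\theta\sim D_0\sim D_1\sim\Delta$, and $J(p)\sim\Delta^{-1}\ln\frac1{1-p}$ uniformly in $p\in(0,1)$. If also $h\to\infty$, then $C(h)\sim h/\Delta$.
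\end{lemma}
\begin{proof}See Appendix~\ref{app:weak}.\end{proof}

Finally, let $\nu(dz)=e^{z/2}\,\P_0(\xi\in dz)$. The law of $\xi$ is $e^{-z/2}\nu(dz)$ under $\P_0$ and $e^{z/2}\nu(dz)$ under $\P_1$.

\begin{definition}[Symmetry]
The pair $(F_0,F_1)$ is symmetric if $\nu$ is even. Equivalently, the law of $\xi$ under $\P_1$ is the law of $-\xi$ under $\P_0$.
\end{definition}

In the mean model $\nu=e^{-\Delta/4}\mathcal N(0,2\Delta)$, so the pair is symmetric. So are two shifts of any even positive density, and the pair of Bernoulli laws with parameters $p$ and $1-p$.

\section{Optimal Sampling}

\subsection{Gaussian Mean and Other Symmetric Pairs}

The first theorem holds for a wider class of priors than the independent one.

\begin{theorem}[One or a Fraction]\label{th:rank}
Let $(F_0,F_1)$ be symmetric, let $1\le T<n$ and $B\ge0$, and let the law of $\R$ be invariant under permutations. Consider any procedure that always samples a sequence in position $T$ or $T+1$, and finally returns the first $T$ sequences. It maximizes
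\[
\P(|\U\cap\R|\ge k)
\]
over all procedures, for every $k$ simultaneously. In particular, $\Prank=\sP_n$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:rank}.\end{proof}

One rule is therefore optimal for every budget and every distribution of the number of rare events. If the labels are first permuted at random, its performance depends on $\R$ only through $|\R|$. It is then also minimax over all sets $\R$ of any given size.

When the aim is to find all rare events, the returned set may have any size.

\begin{theorem}[All Rare Events]\label{th:all}
Suppose $\nu$ has an even density that is nonincreasing on $[0,\infty)$, as it does in the mean model. Let $n$, $B$ and $\epsilon\in(0,1)$ be arbitrary. Among all procedures that return a set $\U$ of any size, $\P(\U=\R)$ is maximized by always sampling a sequence that minimizes $|\pi_i(t)-\frac12|$ and returning $\{i:\pi_i(B)>\frac12\}$.
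\end{theorem}
\begin{proof}See Appendix~\ref{app:all}.\end{proof}

Theorems~\ref{th:rank} and \ref{th:all} together settle the problem posed in \cite{TP} for the mean model.

\subsection{Gaussian Variance and General Pairs}

Symmetry cannot be dropped from Theorem~\ref{th:rank}. Take the variance model with $A_1>A_0$, and let $n=B=2$ and $T=1$. Here $\xi$ is unbounded above and satisfies $\xi\ge-b$, where $b=\frac12\ln(A_1/A_0)$. With positive probability the first sample gives $x_1>b$. The rank rule then samples sequence $1$ again, which cannot change the decision. Sampling sequence $2$ instead strictly increases $\E\max_i\pi_i$.

The rank rule is nevertheless asymptotically optimal for every pair. The reason is that it keeps up with the best sequential probability ratio tests without knowing their thresholds.

\begin{lemma}[Performance of the Rank Rule]\label{lem:rank}
Let $p\in(0,1)$, and put
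\[
h=\ln\frac T{\epsilon^2},\qquad M=\frac{h+\ln\frac1{1-p}+2}{2H},\qquad \bar B=nJ(p)+n\epsilon p\,C(h)+M .
\]
If $B>\bar B$, then
\[
\Prank\le\P(N<T)+\frac{2M\bar B}{(B-\bar B)^2}+\epsilon .
\]
Here $N$ is a sum of independent Bernoulli variables, each of mean at most $\epsilon$, with $\E N\ge n\epsilon p$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:lemrank}.\end{proof}

\begin{theorem}[Budget Threshold]\label{th:main}
Let $\epsilon\to0$, $T\to\infty$ and $(n\epsilon-T)/\sqrt{n\epsilon}\to\infty$. Put
\begin{equation}\label{eq:Bstar}
B^*=n\,J\Big(\frac T{n\epsilon}\Big)+T\,C(\ln T).
\end{equation}
If $\liminf B/B^*>1$, then $\Prank\to0$. If $\limsup B/B^*<1$, then $\sP_n\to1$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:main}.\end{proof}

The condition on $n\epsilon-T$ says exactly that $T$ rare sequences exist with probability tending to one, so it cannot be weakened. The first term of \eqref{eq:Bstar} pays for screening out normal sequences, and the second pays for confirming the survivors. For bounded $T$ the transition is not sharp, and we obtain its full profile.

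\begin{theorem}[Finitely Many Events]\label{th:few}
Let $T$ be fixed, $\epsilon\to0$ and $n\epsilon\to\infty$. Then both $\sP_n$ and $\Prank$ equal
\[
\P\big(\Poi(\epsilon\theta B)<T\big)+o(1).
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:few}.\end{proof}

For $T=1$ the optimal error probability is thus $e^{-\epsilon\theta B}+o(1)$. By Lemma~\ref{lem:one}(b), the cost of finding one event is of order $1/(\epsilon H)$ for every pair. It is therefore governed by the Hellinger distance, and Kullback--Leibler divergences need not give its order.

\section{Adaptation Gains}

We first make the threshold explicit.

\begin{corollary}[Explicit Thresholds]\label{cor:explicit}
Assume the conditions of Theorem~\ref{th:main}.
\begin{enumerate}
\item[(a)] If $T=o(n\epsilon)$ and $\epsilon\ln T\to0$, then $B^*\sim T/(\epsilon\theta)$.
\item[(b)] In either Gaussian model with $\Delta\to0$,
\[
B^*\sim\frac1\Delta\Big(n\ln\frac{n\epsilon}{n\epsilon-T}+T\ln T\Big).
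\]
\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:one}(e), $J(p)\sim p/\theta$ as $p\to0$. By Lemma~\ref{lem:one}(a,b), $C(\ln T)=O(\theta^{-1}\ln T)$. This gives (a). Part (b) follows from Lemma~\ref{lem:weak}.
\end{proof}

\begin{corollary}[Mean and Variance Scaling]\label{cor:scaling}
In either Gaussian model, let $B\sim Sn$ with $S>0$ fixed. Suppose that $\epsilon\to0$, $T=o(n\epsilon)$ and $\epsilon\ln T\to0$.
\begin{enumerate}
\item[(a)] Let $T\to\infty$. If $\liminf Sn\epsilon\Delta/T>1$, then $\Prank\to0$. If $\limsup Sn\epsilon\Delta/T<1$, then $\sP_n\to1$.
\item[(b)] If $T$ is fixed, then $\sP_n$ and $\Prank$ both equal $\P(\Poi(Sn\epsilon\Delta)<T)+o(1)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By passing to subsequences, we may assume that $\Delta$ tends to zero or is bounded away from zero. In the first case $\theta\sim\Delta$. In the second, $\theta\ge H$ is bounded away from zero, so $Sn\epsilon\theta/T$ and $Sn\epsilon\Delta/T$ both diverge. Now apply Corollary~\ref{cor:explicit}(a) and Theorems~\ref{th:main} and \ref{th:few}.
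\end{proof}

Part (a) gives \eqref{eq:new}. The rank rule adapts after every sample, so we next ask how much of its gain survives with only $K$ refinements. Put $\ell_0=\ln(T/\epsilon)$ and $\ell_{k+1}=\ln\ell_k$.

\begin{theorem}[$K$ Refinements]\label{th:K}
Fix $K\ge0$. Let $T\to\infty$, $\epsilon\ln T\to0$ and $\limsup T/(n\epsilon)<1$. Suppose that $D_1=O(1)$ and $\operatorname{Var}_1\xi=O(D_1)$. Put
\[
B_K^*=\frac{T\ell_K}{\epsilon D_1}.
\]
If $\liminf B/B_K^*>1$, then $\sP_n(K)\to0$. If $\limsup B/B_K^*<1$, then $\sP_n(K)\to1$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:K}.\end{proof}

The conditions on $\xi$ hold in both Gaussian models when $\Delta$ is bounded. If $\Delta\to0$ and $T=o(n\epsilon)$, then
\[
B_K^*/B^*\sim\ell_K .
\]
A non-adaptive procedure thus loses a factor $\ln(T/\epsilon)$, and each refinement replaces the loss by its logarithm. No fixed number of refinements reaches the optimum. Even so, with $B=Sn$ the threshold $\Delta\sim T\ell_K/(Sn\epsilon)$ still tends to zero whenever $T\ell_K=o(n\epsilon)$, in contrast with \eqref{eq:TP}.

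\section{Conclusion}

Sampling at the boundary of the current selection is exactly optimal for symmetric pairs, and it attains the sharp budget threshold for general pairs. Two finite-budget questions remain. We have not determined whether the rank rule is exactly optimal in the variance model with $A_0>A_1$; for $A_1>A_0$ it is not. We also do not know whether Theorem~\ref{th:all} holds for every symmetric pair.

\appendix

\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

We use two standard facts. First, $\P_1(\tau<\infty)=\E_0e^{Z_\tau}$ whenever $\tau$ is $\P_0$-a.s.\ finite. Second, under $\P_1$ we have $Z_t\to\infty$, and $e^{-Z_t}$ is a martingale, so
\begin{equation}\label{eq:ville}
\P_1\big(\textstyle\inf_tZ_t\le-b\big)\le e^{-b},\qquad b\ge0.
\end{equation}

(a) The variable $\phi=2(1-e^{-\xi/2})$ satisfies $\phi\le\min\{\xi,2\}$ and $\E_1\phi=2H$. Let $\kappa$ be the first time the walk with steps $\phi$ exceeds $h$. Wald's identity gives $2H\,\E_1(\kappa\wedge t)\le h+2$ for all $t$, and $Z$ exceeds $h$ no later than $\kappa$. Exchanging $F_0$ and $F_1$ gives the second claim. Subadditivity follows from the strong Markov property.

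(b) The quantity $\beta_k=\P_0(Z_k\ge0)+\P_1(Z_k<0)$ is one minus the total variation distance between the two laws of $k$ samples. The standard comparison with the Hellinger affinity gives
\[
1-\sqrt{2kH}\le1-\sqrt{1-(1-H)^{2k}}\le\beta_k\le(1-H)^k .
\]
The upper bound gives $\theta\ge H$. Summing the lower bound over $k\le1/(2H)$ gives $\sum_k\beta_k/k\ge\ln\frac1{2H}-2$. Hence $\theta\le2e^2H<15H$. Clearly $\theta\le1$.

(c), (d) Clearly $0\le g(y)\le y$, and $g$ is convex and nondecreasing. It is unbounded, as one sees by using $\tau_{-1}^<$ together with (a) and \eqref{eq:ville}. The function
\[
\psi(y)=y-g(y)=\inf_\tau\E_0[ye^{Z_\tau}+\tau]
\]
is the value of a Markov stopping problem with nonnegative costs. Its Bellman equation \cite{CRS} reads
\[
g(y)=\max\{0,\ \E_0g(ye^\xi)-1\}.
\]
The function $y\mapsto\E_0g(ye^\xi)$ is finite, convex and unbounded, and it vanishes at $0$. It therefore equals $1$ at a unique point $y_*$. Thus $\psi(y)=y$ for $y\le y_*$, and $\psi(y)=1+\E_0\psi(ye^\xi)$ for $y\ge y_*$.

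Let $a\le0$, $y=y_*e^{-a}$ and $\tau\in\{\tau_a^<,\tau_a^\le\}$. Then $\psi(ye^{Z_{t\wedge\tau}})+t\wedge\tau$ is a nonnegative $\P_0$-martingale. Fatou's lemma gives $\E_0[ye^{Z_\tau}+\tau]\le\psi(y)$. Hence both stopping times attain $g(y)$.

Taking $a=0$ gives $y_*\P_1(\tau_0^<=\infty)=\E_0\tau_0^<$. The ladder-epoch formulas \cite[Section XII.7]{Feller} state that
\[
\P_1(\tau_0^<=\infty)=\exp\Big(-\sum_k\frac{\P_1(Z_k<0)}k\Big),\qquad
\E_0\tau_0^<=\exp\Big(\sum_k\frac{\P_0(Z_k\ge0)}k\Big).
\]
So $y_*=1/\theta$, which completes (c).

Given $p$, choose $a\le0$ with $\P_1(\inf_tZ_t>a)\le p\le\P_1(\inf_tZ_t\ge a)$. The two bounds are the probabilities that $\tau_a^\le$ and $\tau_a^<$ are infinite. Some mixture $\tau$ of these rules therefore has $\P_1(\tau=\infty)=p$. It attains $g(e^{-a}/\theta)$, so $\E_0\tau=J(p)$. Finally, \eqref{eq:ville} gives $1-p\le e^a$.

(e) The identity $g(1/\theta)=0$ gives $J(p)\ge p/\theta$. Mixing $\tau_0^<$ with $\tau=0$ gives equality for all sufficiently small $p$. Running one rule and then, if it stops, a second rule on fresh samples shows that
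\[
J\big(1-(1-p)(1-s)\big)\le J(p)+J(s).
\]
Apply this $k$ times with $(1-s)^k=(1-p')/(1-p)$. For large $k$ we get $J(p')\le J(p)+ks/\theta$. Now let $k\to\infty$. \qed

\section{Proof of Lemma~\ref{lem:weak}}\label{app:weak}

In both models, direct calculation gives $D_j\sim\Delta$ and $\E_j|\xi|^3=O(\Delta^{3/2})$ for $j=0,1$. If $\E_0\tau<\infty$ and $\P_1(\tau=\infty)\ge p$, then Wald's identity and Jensen's inequality give
\[
D_0\E_0\tau=-\E_0Z_\tau\ge-\ln\E_0e^{Z_\tau}\ge\ln\tfrac1{1-p}.
\]
Together with Lemma~\ref{lem:one}(e), this yields
\[
D_0^{-1}\ln\tfrac1{1-p}\le J(p)\le\theta^{-1}\ln\tfrac1{1-p},
\]
and in particular $\theta\le D_0$.

Fix $b>0$ and let $\tau=\tau_{-b}^<$. Then $-Z_\tau\le b+b^2+b^{-4}\sum_{t\le\tau}|\xi_t|^3$, so $(1-o(1))D_0\E_0\tau\le b+b^2$. By \eqref{eq:ville} and Lemma~\ref{lem:one}(e), $\theta\ge(1-e^{-b})/\E_0\tau$. Letting $b\to0$ after $\Delta\to0$ shows that $\theta\sim D_0$. This proves the claims about $\theta$ and $J$.

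The same overshoot bound with Wald's identity gives $h\le D_1C(h)\le h+1+C(h)\E_1|\xi|^3$. This proves the last claim. \qed

\section{Proof of Theorem~\ref{th:rank}}\label{app:rank}

\emph{Dynamic program.} Fix $k\in\{1,\dots,T\}$ and write $\P(\R=I)=\alpha_{|I|}$. For $x\in\mathbb R^n$, put
\[
e_I(x)=\prod_{l\in I}e^{x_l/2}\prod_{l\notin I}e^{-x_l/2},\qquad
G_U(x)=\sum_{I:\ |I\cap U|\ge k}\alpha_{|I|}\,e_I(x).
\]
Take $\sqrt{f_0f_1}$ as the reference measure for each observation. Its image under $\xi$ is $\nu$. Under any procedure, the joint density of $\R=I$ and the observations is then $\alpha_{|I|}e_I(x(B))$.

Let $Q_if(x)=\int f(x+z\mathbf e_i)\,\nu(dz)$, where $\mathbf e_i$ is the $i$-th unit vector. By backward induction, the maximum of $\P(|\U\cap\R|\ge k)$ is $V_B(0)$, where
\[
V_0=\max_{|U|=T}G_U,\qquad V_{t+1}=\max_iQ_iV_t .
\]
Each $V_t$ is finite and invariant under permutations of the coordinates. Define the regret $r_t^i=V_{t+1}-Q_iV_t\ge0$. A procedure is optimal if all its choices have zero regret and its final set attains $V_0$. Since the operators $Q_i$ commute,
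\begin{equation}\label{eq:exchange}
(Q_j-Q_i)V_{t+1}=Q_j(Q_iV_t+r_t^i)-Q_i(Q_jV_t+r_t^j)=Q_jr_t^i-Q_ir_t^j .
\end{equation}

\emph{The final decision.} For $i\in U$ and $j\notin U$, pair each set containing $i$ but not $j$ with the set obtained by exchanging $i$ and $j$. This gives
\begin{equation}\label{eq:swap}
G_U(x)-G_{(U\setminus\{i\})\cup\{j\}}(x)=2\sinh\Big(\frac{x_i-x_j}2\Big)\gamma_{ij},
\end{equation}
where
\[
\gamma_{ij}=\sum_{\substack{I:\ i,j\notin I\\|I\cap U|=k-1}}\alpha_{|I|+1}\prod_{l\in I}e^{x_l/2}\prod_{l\notin I\cup\{i,j\}}e^{-x_l/2}\ \ge0 .
\]
So $V_0$ is attained by the $T$ largest coordinates. Note that $\gamma_{ij}$ does not depend on $x_i$ or $x_j$.

It remains to show, by induction on $t$, that $r_t^i(x)=0$ whenever coordinate $i$ is in position $T$ or $T+1$ for some ordering of the ties. Relabel so that $x_1\ge\dots\ge x_n$, and let $U=\{1,\dots,T\}$.

\emph{The case $t=0$.} For $d\ge0$, put
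\begin{equation}\label{eq:q}
q(d)=\int2\sinh\Big(\frac{(z-d)^+}2\Big)\nu(dz).
\end{equation}
For $\delta\ge0$ we have $q(d+\delta)\le e^{-\delta/2}q(d)$, because the same inequality holds for the integrands. Also $Q_iG_U=G_U$ for all $i$, since $\int e^{\pm z/2}\nu(dz)=1$.

If a coordinate $i\le T$ moves, the best set is either $U$ or $U$ with $i$ replaced by $T+1$. If a coordinate $j>T$ moves, the best set is either $U$ or $U$ with $T$ replaced by $j$. By \eqref{eq:swap} and the evenness of $\nu$,
\[
Q_iV_0-V_0=q(x_i-x_{T+1})\,\gamma_{i,T+1},\qquad
Q_jV_0-V_0=q(x_T-x_j)\,\gamma_{T,j}.
\]
These agree when $i=T$ and $j=T+1$. Exchanging the labels $i$ and $T$ and comparing term by term gives $\gamma_{i,T+1}\le e^{(x_i-x_T)/2}\gamma_{T,T+1}$. In the same way, $\gamma_{T,j}\le e^{(x_{T+1}-x_j)/2}\gamma_{T,T+1}$. The decay of $q$ cancels these factors. So both gains are at most $q(x_T-x_{T+1})\gamma_{T,T+1}$, as required.

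\emph{The inductive step.} After any move of a coordinate $i\le T$, the coordinate labeled $T+1$ is in position $T$ or $T+1$. Hence $Q_ir_t^{T+1}(x)=0$ by the induction hypothesis, and \eqref{eq:exchange} gives
\[
Q_{T+1}V_{t+1}(x)\ge Q_iV_{t+1}(x)\qquad(i\le T).
\]
Likewise, after any move of a coordinate $j>T$, the coordinate labeled $T$ is in position $T$ or $T+1$. Hence
\[
Q_TV_{t+1}(x)\ge Q_jV_{t+1}(x)\qquad(j>T).
\]
Taking $i=T$ and $j=T+1$ shows that the two left sides are equal. They therefore both equal $V_{t+2}(x)$. \qed

\section{Proof of Theorem~\ref{th:all}}\label{app:all}

Use the log-odds $x_i+\ln o_0$ as coordinates. The joint density of $\R=I$ and the observations is a constant times $e_I$ evaluated at the final log-odds. The stated decision maximizes it. Since $\nu$ is even, we may take $y_i=|x_i+\ln o_0|$ as the state. The dynamic program of Appendix~\ref{app:rank} then applies with $V_0(y)=\prod_le^{y_l/2}$, where $Q_i$ now replaces $y_i$ by $|y_i+z|$. Identity \eqref{eq:exchange} still holds. We must show that a smallest coordinate has zero regret.

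\emph{An auxiliary function.} With $q$ as in \eqref{eq:q}, define for $a,b\ge0$
\[
w_0(a,b)=e^{b/2}q(a)-e^{a/2}q(b),\qquad
w_{t+1}(a,b)=\int\big[w_t^+(|a+z|,b)-w_t^+(|b+z|,a)\big]\nu(dz).
\]
Each $w_t$ is antisymmetric. We claim that it is nonincreasing in $a$, and hence nondecreasing in $b$. This is clear for $t=0$.

By the assumption on $\nu$, the mass $\nu\{z:|a+z|\le s\}$ is nonincreasing in $a\ge0$ for every $s$. Hence $\int\phi(|a+z|)\nu(dz)$ is nonincreasing in $a$ for every nonincreasing $\phi\ge0$. Given the claim for $w_t$, the first term of $w_{t+1}$ is therefore nonincreasing in $a$, and the subtracted term is nondecreasing in $a$. This proves the claim. In particular, $w_t(a,b)\ge0$ for $a\le b$.

\emph{The induction.} Let $\Pi_{ij}=\prod_{l\ne i,j}e^{y_l/2}$. We prove that, whenever $y_j$ is a smallest coordinate and $i\ne j$,
\begin{equation}\label{eq:ind}
(Q_j-Q_i)V_t(y)\ge\Pi_{ij}\,w_t(y_j,y_i),\quad\text{with equality if $y_i\le y_l$ for all $l\ne i,j$.}
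\end{equation}
This implies $r_t^j(y)=0$, and hence the theorem. For $t=0$ equality always holds, because $\int e^{|a+z|/2}\nu(dz)=e^{a/2}+q(a)$.

Assume \eqref{eq:ind} for $t$. Then, for every $y$ and every pair $i\ne j$,
\begin{equation}\label{eq:ind2}
r_t^i(y)\ge\Pi_{ij}\,w_t^+(y_j,y_i),\quad\text{with equality if $y_i\le y_l$ for all $l\ne i,j$.}
\end{equation}
Indeed, if $y_j\ge y_i$ the right side is zero, and the equality condition makes $y_i$ smallest. If $y_j<y_i$, let $y_l$ be a smallest coordinate. Then
\[
r_t^i=(Q_l-Q_i)V_t\ge\Pi_{il}\,w_t(y_l,y_i)\ge\Pi_{ij}\,w_t(y_j,y_i).
\]
Under the equality condition we have $l=j$, and both inequalities are equalities.

Now let $y_j$ be smallest and $i\ne j$. Applying \eqref{eq:ind2} twice gives
\[
Q_jr_t^i(y)\ge\Pi_{ij}\int w_t^+(|y_j+z|,y_i)\,\nu(dz),\qquad
Q_ir_t^j(y)=\Pi_{ij}\int w_t^+(|y_i+z|,y_j)\,\nu(dz).
\]
The second relation is an equality because $y_j\le y_l$ for all $l\ne i,j$. The first is an equality if $y_i\le y_l$ for all $l\ne i,j$. Subtracting and using \eqref{eq:exchange} gives \eqref{eq:ind} for $t+1$. \qed

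\section{Proof of Lemma~\ref{lem:rank}}\label{app:lemrank}

Generate all the sequences in advance, and take $a$ and $\zeta$ from Lemma~\ref{lem:one}(d). Assign the stopping time $\tau_i=\tau_a^<$ to the sequences $i\le\lceil\zeta n\rceil$, and $\tau_i=\tau_a^\le$ to the others. Let $\kappa_i$ be the first time the walk of sequence $i$ reaches $[h,\infty)$, and put $\sigma_i=\tau_i\wedge\kappa_i$.

Call $i$ \emph{good} if $\kappa_i<\tau_i$. Let $N$ count the rare sequences with $\tau_i=\infty$. All of these are good, and $N$ has the properties stated in the lemma.

\emph{Comparison.} Let $\varrho$ be the first time at which $T$ of the values $x_i(t)$ are at least $h$, when the rank rule is run indefinitely. We claim that $\varrho\le\sum_i\sigma_i$ if $N\ge T$.

Suppose that $t<\varrho$ and that each sequence $i$ has received at most $\sigma_i$ samples. Call $i$ \emph{finished} if it has received exactly $\sigma_i$. A finished sequence that is not good has $x_i(t)\le a$, and a good sequence has $x_j(t)\ge a$. Both are equalities only if $j\le\lceil\zeta n\rceil<i$, and then the tie goes to $j$. So every finished sequence that is not good ranks below all the good ones, and cannot be in position $T$. A finished good sequence has $x_i(t)\ge h$, so it cannot be in position $T$ before time $\varrho$ either. The rule therefore samples an unfinished sequence, and the claim follows by induction.

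\emph{Cost.} Since $Z_{\tau_i}\le0$,
\[
\E_1[\tau_i;\tau_i<\infty]=\E_0[\tau_ie^{Z_{\tau_i}}]\le\E_0\tau_i .
\]
The event $\{\tau_i=\infty\}$ is increasing in the independent steps of the walk, and $\kappa_i$ is decreasing in them. By Harris's inequality \cite{Harris} they are negatively correlated, so $\E_1[\kappa_i;\tau_i=\infty]\le C(h)\P_1(\tau_i=\infty)$. Averaging over the type of the sequence gives
\[
\E\sigma_i\le\E_0\tau_i+\epsilon\,C(h)\,\P_1(\tau_i=\infty).
\]
By Lemma~\ref{lem:one}(a,d), the mean time to leave $[a,h)$ is at most $M$, for either type and from any starting point. Rounding $\zeta n$ up thus costs at most $M$, and $\sum_i\E\sigma_i\le\bar B$. Moreover, $\sigma_i^2\le2\sum_{0\le t<\sigma_i}(\sigma_i-t)$ and the Markov property give $\E\sigma_i^2\le2M\E\sigma_i$. The $\sigma_i$ are independent, so Chebyshev's inequality yields
\[
\P(\varrho>B)\le\P(N<T)+\frac{2M\bar B}{(B-\bar B)^2}.
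\]

\emph{Reliability.} The process $\max_{|U|=T}\prod_{i\in U}\pi_i(t)$ is a maximum of martingales, and so is a submartingale. At time $\varrho$ it is at least $(1-\epsilon/T)^T\ge1-\epsilon$. Optional stopping gives $1-\Prank\ge(1-\epsilon)\P(\varrho\le B)$. \qed

\section{Proof of Theorem~\ref{th:main}}\label{app:main}

Choose $\omega\to\infty$ so slowly that $\omega\le\ln(1/\epsilon)$ and $\omega\sqrt T=o(\min\{T,n\epsilon-T\})$. Put
\[
p=\frac T{n\epsilon},\qquad p_\pm=\frac{T\pm\omega\sqrt T}{n\epsilon}.
\]
Then $p_+-p_-=o(p(1-p))$. Lemma~\ref{lem:one}(b,e) gives
\begin{equation}\label{eq:Jpm}
J(p_\pm)\sim J(p),\qquad B^*\ge nJ(p)\ge\frac T{15\,\epsilon H}.
\end{equation}

\subsection*{Achievability}

Apply Lemma~\ref{lem:rank} with $p_+$. Since $\E N\ge T+\omega\sqrt T$ and $\operatorname{Var}N\le\E N$, we have $\P(N<T)\to0$. For large $n$ we have $1/(1-p_+)\le1+2T$, so $M=O(H^{-1}\ln(T/\epsilon))=o(B^*)$. Lemma~\ref{lem:one}(a) and \eqref{eq:Jpm} give
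\[
TC(h)\le TC(\ln T)+\frac{T(\ln(1/\epsilon)+1)}H=TC(\ln T)+o(B^*).
\]
Hence $\bar B\le(1+o(1))B^*$, and all three terms in the bound of Lemma~\ref{lem:rank} tend to zero.

\subsection*{Converse}

Fix $\eta\in(0,\frac14)$ with $B\le(1-4\eta)B^*$ for all large $n$, and consider any procedure. Let $i_t$ be the sequence sampled at step $t+1$. Split the budget as $B=N_0+N_1$, where
\[
N_0=\sum_{t<B}(1-\pi_{i_t}(t)),\qquad N_1=\sum_{t<B}\pi_{i_t}(t).
\]
We bound $N_0$ and $N_1$ from below separately.

\emph{Step 1: what success requires.} Let $\G=\{\prod_{i\in\U}\pi_i(B)\ge e^{-\omega}\}$. Then $\P(\U\subseteq\R,\ \G^c)\le e^{-\omega}$, so it suffices to show that $\P(\G)\to0$. On $\G$ we have $\sum_{i\in\U}(1-\pi_i(B))\le\omega$. Hence, for large $n$, at least $(1-\eta)T$ members of $\U$ satisfy
\begin{equation}\label{eq:high}
1-\pi_i(B)\le\frac\omega{\eta T},\qquad
x_i(B)\ge\ln\frac{\eta T}{2\omega\epsilon}\ge\max\Big\{\ln T,\ (1-\eta)\ln\frac T\epsilon\Big\}.
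\end{equation}
This step uses only $\omega\to\infty$, $\omega=o(T)$ and $\omega\le\ln(1/\epsilon)$.

\emph{Step 2: a concentration inequality.} Let $\phi:\mathbb R\to[0,1]$. Suppose that step $t+1$ increases $\phi(x_{i_t})$ by at most $d_t\ge0$ in conditional mean, where $d_t$ is known before that step. Then, for $0<m<m'$,
\begin{equation}\label{eq:conc}
\P\Big(n\phi(0)+\sum_{t<B}d_t\le m,\ \ \sum_i\phi(x_i(B))\ge m'\Big)\le\exp\Big(-\frac{(m'-m)^2}{2m'}\Big).
\end{equation}
Indeed, for $\lambda>0$ the process $e^{-\lambda\sum_{s<t}d_s}\prod_i(1+\lambda\phi(x_i(t)))$ is a supermartingale, and it starts at a value at most $e^{\lambda n\phi(0)}$. Since $1+\lambda\phi\ge(1+\lambda)^\phi$, Markov's inequality bounds the probability by $e^{\lambda m}(1+\lambda)^{-m'}$. Taking $\lambda=m'/m-1$ gives \eqref{eq:conc}.

We apply this to two functions. In what follows $\pi=\pi(x)=o_0e^x/(1+o_0e^x)$. If a sample moves a sequence from $(x,\pi)$ to $(x',\pi')$, then conditioning on its type gives, for $f\ge0$,
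\begin{equation}\label{eq:types}
\E[(1-\pi')f(x')]=(1-\pi)\,\E_0f(x+\xi),\qquad \E[\pi'f(x')]=\pi\,\E_1f(x+\xi).
\end{equation}

\emph{Step 3: screening.} For $0<c\le\theta o_0$, define
\begin{equation}\label{eq:u}
u(x)=(1-\pi)\,c\,g(o_0e^x/c).
\end{equation}
By Lemma~\ref{lem:one}(c) and \eqref{eq:types}, we have $0\le u\le\pi$, and one sample increases $u$ by at most $c(1-\pi)$ in mean.

Next, $y-g(y)\le2\sqrt{y/\theta}$ for all $y\ge0$. For $\theta y\le1$ this follows from $g\ge0$. For $\theta y>1$, a rule with $\P_1(\tau<\infty)=1/(\theta y)$ and Lemma~\ref{lem:one}(e) give $y-g(y)\le(1+\ln\theta y)/\theta$, which suffices. Consequently
\begin{equation}\label{eq:gap}
\pi-u(x)\le2\sqrt{o_0\pi(1-\pi)}.
\end{equation}
On $\G$, the Cauchy--Schwarz inequality now gives, for large $n$,
\[
\sum_iu(x_i(B))\ge T-\omega-2\sqrt{o_0T\omega}\ge T-\tfrac12\omega\sqrt T .
\]

Take $c=\theta o_0e^a$, where $a$ corresponds to $p_-$ in Lemma~\ref{lem:one}(d). Then $u(0)=\epsilon p_--c(1-\epsilon)J(p_-)$. So the inequality $N_0\le(1-\epsilon)nJ(p_-)$ implies $nu(0)+cN_0\le T-\omega\sqrt T$. By \eqref{eq:conc},
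\begin{equation}\label{eq:N0}
\P\big(\G,\ N_0\le(1-\epsilon)nJ(p_-)\big)\le e^{-\omega^2/8}.
\end{equation}

\emph{Step 4: confirmation.} Consider the reflected walk $W_{t+1}=(W_t+\xi_{t+1})^+$ under $\P_1$, started at $x^+$. Let $\Gamma(x)$ be its mean time to reach $[\ln T,\infty)$. The function $\Gamma$ is nonincreasing, is constant on $(-\infty,0]$, and vanishes on $[\ln T,\infty)$. It satisfies $\Gamma(x)\le1+\E_1\Gamma(x+\xi)$ for all $x$. This is an equality for $0\le x<\ln T$, and it follows by monotonicity for $x<0$.

Started at $0$, the walk is $W_t=Z_t-\min_{s\le t}Z_s$. When it reaches $\ln T$, the walk $Z$ is below $\ln T$ by at most $-\inf_sZ_s$. This has mean at most $1$ by \eqref{eq:ville}. The strong Markov property and Lemma~\ref{lem:one}(a) therefore give
\begin{equation}\label{eq:Gamma}
C(\ln T)\le\Gamma(0)+\frac3{2H}.
\end{equation}

Put $v(x)=\pi\,(1-\Gamma(x)/\Gamma(0))$. Then $v\in[0,1]$ and $v(0)=0$. By \eqref{eq:types}, one sample increases $v$ by at most $\pi/\Gamma(0)$ in mean. On $\G$, \eqref{eq:high} gives $\sum_iv(x_i(B))\ge(1-2\eta)T$ for large $n$. By \eqref{eq:conc},
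\begin{equation}\label{eq:N1}
\P\big(\G,\ N_1\le(1-3\eta)T\,\Gamma(0)\big)\le e^{-\eta^2T/2}.
\end{equation}

\emph{Step 5: conclusion.} By \eqref{eq:Jpm} and \eqref{eq:Gamma},
\[
(1-\epsilon)nJ(p_-)+(1-3\eta)T\,\Gamma(0)\ge(1-3\eta-o(1))B^*>B=N_0+N_1 .
\]
So at least one of the inequalities on $N_0$ and $N_1$ in \eqref{eq:N0} and \eqref{eq:N1} always holds. Hence $\P(\G)\to0$, uniformly over procedures. \qed

\section{Proof of Theorem~\ref{th:few}}\label{app:few}

By passing to subsequences, we may assume that $\epsilon\theta B\to\lambda\in[0,\infty]$.

\emph{Achievability.} There is nothing to prove if $\lambda=0$. Otherwise fix $\lambda'\in(0,\lambda)$, and apply Lemma~\ref{lem:rank} with $p=\lambda'/(n\epsilon)\to0$. By Lemma~\ref{lem:one}, $nJ(p)\sim\lambda'/(\epsilon\theta)$, while $M$ and $C(h)$ are $O(\theta^{-1}\ln(1/\epsilon))$. Thus $\bar B\sim\lambda'/(\epsilon\theta)$, and the middle term of the bound tends to zero. Poisson approximation for $N$ gives $\limsup\Prank\le\P(\Poi(\lambda')<T)$. Now let $\lambda'\uparrow\lambda$.

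\emph{Converse.} Use the function $u$ of \eqref{eq:u} with $c=\theta o_0$. Then $u(0)=0$ by Lemma~\ref{lem:one}(c), and $c\to0$. Given the data at time $t$, take independent Bernoulli variables $I_i$ with means $u(x_i(t))$, and an independent binomial variable. Define
\[
\Psi_t=\P\Big(\sum_iI_i+\Bin(B-t,c)\ge T\Big).
\]
This is affine and nondecreasing in each of the means.

After one sample, the conditional mean of $u$ for the sampled sequence is at most $u+c(1-\pi)\le u+c(1-u)$. The last quantity is the mean of $\max\{I_i,I'\}$, where $I'$ is an independent Bernoulli variable of mean $c$. Since $\max\{I_i,I'\}\le I_i+I'$, the process $\Psi_t$ is a supermartingale.

By \eqref{eq:gap}, $\pi-u\le\sqrt{o_0}$. Every procedure therefore satisfies
\[
\E\prod_{i\in\U}\pi_i(B)\le\E\prod_{i\in\U}u(x_i(B))+T\sqrt{o_0}\le\E\Psi_B+T\sqrt{o_0}\le\P(\Bin(B,c)\ge T)+T\sqrt{o_0}.
\]
Since $cB\to\lambda$, the right side tends to $\P(\Poi(\lambda)\ge T)$, read as $1$ when $\lambda=\infty$. \qed

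\section{Proof of Theorem~\ref{th:K}}\label{app:K}

Number the rounds $0,\dots,K$. Note that $\ell_K\to\infty$ and $\epsilon\ell_0\to0$.

\emph{Achievability.} Choose $\eta>0$ such that $(1+\eta)(1+2\eta)<\liminf B/B_K^*$ and $n'=\lceil(1+\eta)T/\epsilon\rceil\le n$ for large $n$. Start with $n'$ sequences. In round $k$, take
\[
t_k=\lceil(1+2\eta)\ell_{K-k}/D_1\rceil
\]
fresh samples from each retained sequence. Keep the sequence if the log-likelihood ratio of these samples is at least $(1+\eta)\ell_{K-k}$. Abort if a round would exceed the budget. We analyze the scheme without aborting, and then show that an abort is unlikely.

By Chebyshev's inequality, a rare sequence passes each round with probability $1-o(1)$. Since $T\to\infty$, at least $T$ rare sequences survive with probability tending to one. By Markov's inequality, a normal sequence passes round $k$ with probability at most $e^{-(1+\eta)\ell_{K-k}}$. The expected number of normal survivors is thus at most $n'(\epsilon/T)^{1+\eta}\to0$. Returning any $T$ survivors therefore succeeds with probability tending to one.

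Round $0$ costs $n't_0\sim(1+\eta)(1+2\eta)B_K^*$ samples. The expected cost of round $k\ge1$ is at most
\[
n'\big(\epsilon+\ell_{K-k}^{-1-\eta}\big)t_k=o(n'/D_1)=o(B_K^*).
\]
So the probability of an abort tends to zero.

\emph{Converse.} Choose $\eta>0$ with $\limsup B/B_K^*<(1-\eta)^3$. For all sufficiently large $y$ and all $t\ge0$,
\begin{equation}\label{eq:jump}
\P_1(Z_t\ge y)\le\frac{D_1t}{(1-\eta)y}.
\end{equation}
This is trivial if $D_1t\ge(1-\eta)y$. Otherwise Chebyshev's inequality bounds the left side by $t\operatorname{Var}_1\xi/(\eta y)^2$, which suffices.

Put $y_{-1}=0$ and $y_k=(1-\eta)\ell_{K-k}$ for $0\le k\le K$. Say that sequence $i$ \emph{jumps} in round $k$ if it is rare, $x_i\le y_{k-1}$ before the round, and $x_i\ge y_k$ after it. Every rare sequence that ends with $x_i\ge y_K$ jumps in some round.

Given the data before round $k$, the jumps of different sequences in that round are independent. A sequence with $x_i\le y_{k-1}$ is rare with probability at most $o_0e^{y_{k-1}}$. If it receives $t$ samples, then \eqref{eq:jump} bounds its probability of jumping by
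\[
\frac{o_0e^{y_{k-1}}D_1t}{(1-\eta)(y_k-y_{k-1})}\le ct,\qquad c=\frac{o_0D_1}{(1-\eta)^2\ell_K}.
\]
For $k=0$ this is an equality. For $k\ge1$ it holds for large $n$, because
\[
\frac{e^{y_{k-1}}}{y_k-y_{k-1}}=O(\ell_{K-k}^{-\eta})=O(e^{-\eta\ell_K})=o(1/\ell_K).
\]

The conditional means of the numbers of jumps in the $K+1$ rounds thus sum to at most $cB$, and each conditional variance is at most $cB$. By the choice of $\eta$, $\limsup cB/T<1-\eta$. Chebyshev's inequality shows that, with probability tending to one, there are fewer than $(1-\eta)T$ jumps in total.

Now apply Step~1 of Appendix~\ref{app:main} with $\omega=\min\{\ln(1/\epsilon),\sqrt T\}$. On the event $\{\U\subseteq\R\}\cap\G$, \eqref{eq:high} provides at least $(1-\eta)T$ rare sequences that end with $x_i\ge y_K$. This event therefore has probability tending to zero. Hence $\P(\U\subseteq\R)\le e^{-\omega}+o(1)\to0$, uniformly over procedures with $K$ refinements. \qed

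\end{document}
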